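\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\nmax}{n_{\max}}

\begin{document}

\title{RSOS paths and monomial bases of the $W_N$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a product of modes of a single primary field to each restricted
solid-on-solid path of type $A_{N-1}$. We prove that these products give a
basis of every irreducible module of the $W_N$ minimal model $(p,p')$, for
all $N\ge2$ and all coprime $p'>p>N$. The proof uses a second primary field,
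whose modes can be made to commute with those of the first. In the ABF case,
Melzer's polynomials count the basis vectors that come from paths of a given
length.
\end{abstract}

\maketitle

\section{Introduction}

The corner transfer matrix method turns the one-point function of a solvable
lattice model into a sum over one-dimensional paths. For the restricted
solid-on-solid (RSOS) models of Andrews, Baxter and Forrester (ABF)
\cite{abf}, and their non-unitary extensions \cite{fb}, this sum is the
character of an irreducible Virasoro module, as was first seen in
\cite{djkmo}. For the analogous models of type $A_{N-1}$ \cite{jmo,nak}, it
is a character of a minimal model of the algebra
$W_N$\footnote{$W_2$ is the Virasoro algebra. The minimal models of $W_N$
are indexed by coprime integers $p,p'$ with $N\le p<p'$. The unitary series
is $p'=p+1$.}.

As $q$-series, the Virasoro sums are well understood. Melzer \cite{melzer}
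conjectured constant-sign expressions for the ABF paths of finite length.
Foda and Welsh \cite{fw} derived these by inserting particles into paths and
moving them, and Welsh \cite{welsh} carried that method through for all
Virasoro minimal models. Results of this kind compare generating functions.
They show that there are as many paths as there are basis vectors, but they
do not say which vector belongs to which path. Our aim is to supply the
vectors, in every rank.

The closest earlier work concerns $N=2$. For $p=2$, there are bases of
monomials in the Virasoro generators \cite{fno,ff}. For $p\ge3$, Feigin,
Jimbo, Miwa, Mukhin and Takeyama proposed using the modes of the field
$\phi_{2,1}$. They obtained bases when $p'<2p$ \cite{fjmmt1}. For general
$p'$, they conjectured a basis of the modules with Kac labels $(r,1)$, and
proved it for $p=3$ \cite{fjmmt2}. Operator descriptions of the ABF paths
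were proposed in \cite{fp,jm}. For $N\ge3$, the characters are known to count
$N$-tuples of partitions, once an extra free boson is included \cite{ffjmm}.
In the models $(N+1,N+2)$, the analogue of $\phi_{2,1}$ is the $\Z_N$
parafermion, and monomial bases go back to Lepowsky and Primc \cite{lp}. For
the other models with $N\ge3$ and $p>N$, we know of no earlier basis of this
kind, and of no conjecture for one.

In this work, we construct such a basis for every irreducible module of every
$W_N$ minimal model with $p>N$ (Theorem \ref{MainThm}). A short rule converts
each RSOS path into a monomial in the modes of one primary field $\phi$, and
the monomials that arise form the basis. The condition $p>N$ is the condition
for $\phi$ to exist. The boundary models $p=N$ are not treated here.

The proofs in \cite{fjmmt1,fjmmt2} find relations among the modes of $\phi$,
and use them to show that the monomials span. We need no such relations.
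Instead we prove linear independence, using the primary field $\psi$ whose
fusion rules generate the RSOS paths. After dressing by free bosons, the
modes of $\phi$ and $\psi$ commute up to non-zero constants. They can then be
interleaved in such a way that each of them carries one highest weight vector
to another, and this yields a triangular pairing between monomials and
paths\footnote{Three ingredients are borrowed. Dressing a primary field by a
boson is used in \cite{fm,fjm}. That $\phi$ and $\psi$ commute up to a scalar
function is familiar from the vertex operators of types I and II \cite{jmbook}.
Testing linear independence with an intertwining operator is a method of
Georgiev \cite{geo}.}.

\subsection{Outline of paper}

Section \ref{PathSec} describes the modules and paths in terms of $N$
particles, and states the known results that we use. In Section
\ref{HistSec}, we define two moves of these particles, attach a monomial to
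each path, and show that there are enough monomials. Section \ref{VOSec}
constructs the two commuting families of operators. The basis theorem is
proved in Section \ref{BasisSec}, where we also show that the basis respects
the filtration by the number of modes. In Section \ref{ABFSec}, we specialise
to the unitary models and return to Melzer's polynomials. Appendix
\ref{VirApp} compares the case $N=2$ with \cite{fjmmt2}.

\section{Paths and modules}\label{PathSec}

\subsection{States and paths}

Fix $N\ge2$ and coprime integers $p,p'$ with $N<p<p'$. A \emph{state} is a
pair $\sigma=(r,s)$ of vectors in $\Z^N$ such that
$$
r_1>r_2>\cdots>r_N>r_1-p,\qquad s_1<s_2<\cdots<s_N<s_1+p'.
$$
We extend these to all $i\in\Z$ by $r_{i+N}=r_i-p$ and $s_{i+N}=s_i+p'$. An
index $i$, taken modulo $N$, is called a \emph{particle}. Its \emph{position}
is
$$
n_i=p'r_i+ps_i.
$$
The $N$ positions are distinct modulo $p$, and also modulo $p'$. We write
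$\bar n$ for their mean and $\nmax$ for the largest of them.

The \emph{step} $A_i$ adds 1 to $r_i$, and so adds $p'$ to $n_i$. The step
$B_i$ adds 1 to $s_i$, and so adds $p$ to $n_i$. A step is \emph{allowed} if
the result is a state. For $A_i$ this depends only on $r$, and for $B_i$ only
on $s$. The \emph{starting position} of a step is the value of $n_i$ before it
is made.

A \emph{path} of length $L$ from $s$ is a sequence of $L$ allowed $B$-steps.
These are the RSOS paths of type $A_{N-1}$ and level $p'-N$. For $N=2$, the
heights $s_2-s_1$ form a path in the sense of \cite{fw}.

\subsection{Minimal models}\label{ModSec}

Let $W$ be the simple $W_N$ algebra of the minimal model $(p,p')$. It is
rational and $C_2$-cofinite \cite{ara1,ara2}. To a state $\sigma$ corresponds
the irreducible module $M_\sigma$ of \cite{fkw} whose labels are the
$\mathfrak{sl}_N$ weights
$$
\sum_{i=1}^{N-1}(r_i-r_{i+1}-1)\,\omega_i
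\quad\text{and}\quad
\sum_{i=1}^{N-1}(s_{i+1}-s_i-1)\,\omega_i .
$$
Every irreducible module arises in this way. Note that $M_\sigma$ is unchanged
when $\one=(1,\ldots,1)$ is added to $r$. The lowest $L_0$-eigenspace of
$M_\sigma$ is spanned by the highest weight vector $\ket\sigma$, of conformal
weight
$$
h_\sigma=\frac1{2pp'}\sum_{i=1}^N(n_i-\bar n)^2
-\frac{(p'-p)^2N(N^2-1)}{24pp'}.
$$
We grade $M_\sigma$ by $L_0-h_\sigma$, call this the \emph{degree}, and denote
the graded dimension by $\chi_\sigma(q)$. From the formula for $h_\sigma$,
\begin{gather}
h_{A_i\sigma}-h_\sigma=\frac{n_i-\bar n}{p}+\frac{p'(N-1)}{2pN},\qquad
h_{B_j\sigma}-h_\sigma=\frac{n_j-\bar n}{p'}+\frac{p(N-1)}{2p'N},
\label{hEq}\\
h_{A_iB_j\sigma}-h_{A_i\sigma}-h_{B_j\sigma}+h_\sigma=\delta_{ij}-\frac1N.
\label{hhEq}
\end{gather}

We use two further known results. The first gives the characters. A
\emph{Burge tuple} for $\sigma$ is a sequence of partitions
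$\lambda^{(i)}=\lambda^{(i+N)}$, for $i\in\Z$, such that
\begin{equation}\label{BurgeEq}
s_{i+1}+\lambda^{(i+1)}_l>s_i+\lambda^{(i)}_{l+r_i-r_{i+1}-1}
\qquad(i\in\Z,\ l\ge1).
\end{equation}
Its size is $|\lambda|=|\lambda^{(1)}|+\cdots+|\lambda^{(N)}|$. With
$(q)_\infty=\prod_{k\ge1}(1-q^k)$, it is shown in \cite[Section 4]{ffjmm}
that\footnote{The case $N=2$ is due to Burge \cite{burge}. In \cite{ffjmm},
the partitions are numbered in the opposite order. This replaces $M_\sigma$
by its dual, which has the same character.}
\begin{equation}\label{CharEq}
\sum_{\lambda}q^{|\lambda|}=\frac{\chi_\sigma(q)}{(q)_\infty}.
\end{equation}

The second gives the fusion rules \cite{fkw}, \cite[Main Theorem 4]{cre}. Let
$o$ be the vacuum state, for which $r_i=-i$ and $s_i=i$ when $1\le i\le N$.
Then
\begin{equation}\label{FusionEq}
M_{A_1o}\boxtimes M_\sigma\cong\bigoplus_i M_{A_i\sigma},\qquad
M_{B_No}\boxtimes M_\sigma\cong\bigoplus_j M_{B_j\sigma},
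\end{equation}
where the sums are over the allowed steps. By (\ref{hEq}), the conformal
weights in each sum are distinct modulo $\Z$. Thus each allowed step gives a
non-zero intertwining operator $\Y$, unique up to a scalar. Set
$\phi=\ket{A_1o}$ and $\psi=\ket{B_No}$. On removing an overall power of the
variable from $\Y(\phi,z)$ and $\Y(\psi,w)$, we obtain series
$$
\phi_i(z)=\sum_{d\in\Z}\phi_i[d]\,z^d,\qquad
\psi_j(w)=\sum_{d\in\Z}\psi_j[d]\,w^d,
$$
in which $\phi_i[d]:M_\sigma\to M_{A_i\sigma}$ and
$\psi_j[d]:M_\sigma\to M_{B_j\sigma}$ raise the degree by $d$. For $N=2$,
these are the fields $\phi_{2,1}$ and $\phi_{1,2}$.

\subsection{Settled states}

A particle $i$ is \emph{free} if $A_i$ is allowed, that is, if
$r_{i-1}-r_i\ge2$. The \emph{leader} is the free particle of least position.
A \emph{block} is a maximal interval of indices along which $r$ decreases in
unit steps. A \emph{cluster} is a maximal interval along which $s$ increases
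in unit steps. Both have at most $N$ elements, because $p,p'>N$, and we regard
them as sets of particles. The free particles are the first members of the
blocks, and $B_j$ is allowed exactly when $j$ is the last member of a cluster.

\begin{definition}
A state is \emph{settled} if both of the following hold.
\begin{itemize}
\item[(S1)] Each cluster, as an interval, is contained in a block.
\item[(S2)] For each free particle $j$, either $n_j+p'>\nmax$, or else
$r_{j-1}-r_j=2$ and $j-1$ lies in the block of the particle at $\nmax$.
\end{itemize}
\end{definition}

For example, $o$ is settled. Note that at most one free particle can satisfy
the second alternative in (S2).

\section{Histories}\label{HistSec}

\subsection{Moves}

Let $\sigma$ satisfy (S1), and let $i$ be its leader. By (S1), the cluster of
$i$ begins at $i$. Let it be $i,i+1,\ldots,c$. We define two \emph{moves}:
\begin{itemize}
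\item the \emph{$A$-move} consists of the steps $A_i,A_{i+1},\ldots,A_c$, in
this order;
\item the \emph{$B$-move} consists of the single step $B_c$.
\end{itemize}
Within the cluster we have $n_{j+1}=n_j+p-p'<n_j$, and the step $A_j$ frees
$j+1$. Thus $n_c\le n_i$, and each step of an $A$-move is made by the particle
that is the leader at that moment.

\begin{lemma}\label{SettledLem}
Both moves take settled states to settled states. For every $s$, there is an
$r$ such that $(r,s)$ is settled.
\end{lemma}

\begin{proof}
An $A$-move changes the differences $r_{j-1}-r_j$ only at the two ends of a
cluster, and so preserves (S1). For (S2), consider a single step $A_i$ by the
leader. The only particle that can become free is $i+1$, and then
$r_i-r_{i+1}=2$ after the step.

Suppose that $n_i+p'>\nmax$. After the step, $i$ has the largest position.
Every particle $j$ that was free had $n_j\ge n_i$, and so satisfies the first
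alternative. If $i+1$ has become free, it satisfies the second. In this case
the new state satisfies (S2), whether or not the old one did.

Suppose that $n_i+p'<\nmax$. Then $i$ satisfied the second alternative, so all
the other free particles satisfy the first. The step joins $i$ to the block of
the particle at $\nmax$. If $i+1$ has become free, it therefore satisfies the
second alternative.

Now consider the $B$-move. It can violate (S1) only if $c+1$ is free and
$s_{c+1}-s_c=2$ before the move. But then
$n_{c+1}\le n_c+2p-2p'<n_i$, although $i$ is the leader. If $c$ does not have
the largest position after the move, then $\nmax$ and the blocks are
unchanged, and (S2) persists. If it does, then the new $\nmax$ is
$n_c+p<n_i+p'$, and every free particle satisfies the first alternative.

Finally, given $s$, choose $r$ to have a single block, which begins at the
first member of a cluster. Then (S1) holds. Apply $A$-moves until $\nmax$ has
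increased. By the above, the resulting state is settled.
\end{proof}

\subsection{Rounds}

Write $T(r,s)=(r+\one,s)$. This adds $p'$ to every position, and commutes with
both moves.

\begin{lemma}\label{RoundLem}
Apply $A$-moves repeatedly to a settled state $\sigma$. The first $N$ steps
move each particle once. They thus consist of one $A$-move for each cluster,
and they lead to $T\sigma$.
\end{lemma}

\begin{proof}
Here, blocks and the numbers $r_j$, $n_j$, $\nmax$ refer to $\sigma$. If a
block has members that have not yet moved, then the first of them is
currently free.

Suppose that the lemma fails. Consider the first moment at which a particle
$j$ is about to make its second step. Some particle has not yet moved, so
there is a free particle of position at most $\nmax$. As $j$ is the current
leader, $n_j+p'<\nmax$. Also $j$ was free in $\sigma$, since $j-1$ has moved
at most once. By (S2), $r_{j-1}-r_j=2$, and $j-1$ is the last member of the
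block of the particle at $\nmax$.

Since $j$ is free after one step, $j-1$ has moved. The members of a block can
only start to move in order, so the whole of that block has moved. When the
particle at $\nmax$ moved, it was the leader, and so no other block then had
an unmoved member. Hence all the particles have moved, a contradiction.
\end{proof}

We call such a sequence of $N$ steps a \emph{round}.

\subsection{The monomial of a path}

From now on, fix a settled state $\sigma^0=(r^0,s^0)$.

\begin{definition}\label{MonoDef}
A \emph{history} $\gamma$ is an infinite sequence of moves that starts at
$\sigma^0$ and contains only finitely many $A$-moves. It is \emph{reduced} if
it never has $N$ consecutive $A$-steps.

Let the $A$-steps of $\gamma$ be $A_{i_1},\ldots,A_{i_m}$, in order. Let $d_l$
be the number of $B$-steps that the particle $i_l$ makes before the $l$th
$A$-step. The monomial and the weight of $\gamma$ are
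$$
v(\gamma)=\phi_{i_m}[d_m]\cdots\phi_{i_2}[d_2]\,\phi_{i_1}[d_1]\,\ket{\sigma^0},
\qquad \wt(\gamma)=d_1+\cdots+d_m .
$$
\end{definition}

Let $\R_r$ be the set of reduced histories in which the first component of the
state ends in $r+\Z\one$. For $\gamma\in\R_r$, the vector $v(\gamma)$ lies in
$M_{(r,s^0)}$ and has degree $\wt(\gamma)$.

\begin{lemma}\label{PathLem}
For each path $P$ of length $L$ from $s^0$, there is exactly one reduced
history whose first $L$ $B$-steps form $P$, and which has no $A$-move after
them.
\end{lemma}

\begin{proof}
Suppose that the next step of $P$ is $B_c$, so that $c$ is the last member of
a cluster. This step is the $B$-move exactly when that cluster contains the
leader. By Lemma \ref{RoundLem}, this happens exactly once before the next
round is complete.
\end{proof}

We write $v(P)$ for the monomial of this history. As $L$ grows, the histories
given by Lemma \ref{PathLem} form an increasing sequence of sets, whose union
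is the set of all reduced histories.

For example, take $N=3$, $(p,p')=(4,5)$ and $\sigma^0=o$. One reduced history
begins with the moves
$$
B_3,\quad A_1A_2,\quad B_3,\quad B_2,\quad A_3A_1,\quad B_2,\quad B_1,
\quad A_2A_3,
$$
read from left to right, and has only $B$-moves thereafter. Its monomial is
$$
\phi_3[2]\,\phi_2[2]\,\phi_1[0]\,\phi_3[2]\,\phi_2[0]\,\phi_1[0]\,\ket o.
$$
The sequences $d_1d_2\cdots d_m$ that occur in the vacuum module, up to
weight 6, are
\begin{gather*}
\emptyset;\quad 002;\quad 003,\ 012;\quad 004,\ 013,\ 022;\quad
005,\ 014,\ 023,\ 113;\\
006,\ 015,\ 024,\ 033,\ 114,\ 123,\ 002022.
\end{gather*}
This agrees with the vacuum character $1+q^2+2q^3+3q^4+4q^5+7q^6+\cdots$ of
the three-state Potts model.

\subsection{Removing rounds}

\begin{lemma}\label{CountLem}
There is an injection $\lambda\mapsto(\gamma,\nu)$ from the Burge tuples for
$(r,s^0)$ to the pairs in which $\gamma\in\R_r$ and $\nu$ is a partition, such
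that $|\lambda|=\wt(\gamma)+|\nu|$.
\end{lemma}

\begin{proof}
For each $i\in\Z$, draw a track of east and north steps in $\Z^2$ as follows.
For $l\ge1$, its east step into column $r_i+1-l$ is at height
$s^0_i+\lambda^{(i)}_l$. On reaching column $r_i$, it runs north for ever.
Condition (\ref{BurgeEq}) says that, in column $r_{i+1}+1-l$, the lowest point
of track $i+1$ is above the highest point of track $i$. Thus consecutive
tracks are disjoint.

Picture a state $(r',s')$ by placing particle $i$ at the point $(r'_i,s'_i)$.
Then $A$-steps go east and $B$-steps go north. For large $k$, each particle of
$T^{-k}\sigma^0$ lies on its track, before all the north steps. We move the
particles along their tracks from there.

Let $i,\ldots,c$ be the cluster of the current leader. If track $c$ continues
north, make the $B$-move. Suppose that it continues east. For $i\le j<c$,
(S1) shows that the point east of particle $j+1$ is the point north of
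particle $j$. By disjointness, the tracks $c-1,\ldots,i$ all continue east,
and we make the $A$-move.

Only finitely many east steps are available, so infinitely many $B$-moves
occur. Since $s'_1<\cdots<s'_N<s'_1+p'$ throughout, each particle makes
infinitely many of them, and so runs through all the rest of its track. After
translation by $T^k$, we have a history. The numbers $d_l$ for particle $i$
are the parts of $\lambda^{(i)}$, together with some zeros. So the history
determines $\lambda$ and has weight $|\lambda|$.

Now delete complete rounds from each run of consecutive $A$-moves, until fewer
than $N$ steps are left in it. By Lemma \ref{RoundLem}, a deletion only
translates the later states by $T^{-1}$. We arrive at some $\gamma\in\R_r$. A
round that is preceded by exactly $l$ $B$-steps contributes $l$ to the weight,
because each particle moves once in it. Let $\nu$ have one part $l$ for each
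deleted round with $l\ge1$. Then $|\lambda|=\wt(\gamma)+|\nu|$. From
$(\gamma,\nu)$ we recover the history, except for rounds that precede all
$B$-steps, and hence we recover $\lambda$.
\end{proof}

\section{Vertex operators}\label{VOSec}

\subsection{Leading coefficients}

The next lemma is familiar in conformal field theory (see \cite{bw} for
$N=3$). We include a proof.

\begin{lemma}\label{TopLem}
For all allowed steps, $\phi_i[0]\ket\sigma\ne0$ and
$\psi_j[0]\ket\sigma\ne0$.
\end{lemma}

\begin{proof}
We use the Miura transformation \cite{fl,am}. Let $\beta=\sqrt{p'/p}$ and
$\alpha=\beta^{-1}-\beta$. Take free bosons with
$J_i(z)J_j(w)\sim\delta_{ij}(z-w)^{-2}$, and write
\begin{equation}\label{MiuraEq}
(\alpha\partial+J_1)\cdots(\alpha\partial+J_N)
=\sum_{a=0}^NU_a\,(\alpha\partial)^{N-a}.
\end{equation}
The field $U_a$ has conformal weight $a$, and $U_1,\ldots,U_N$ strongly
generate the tensor product $\widetilde W$ of the universal $W_N$ algebra and
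a Heisenberg algebra. The Fock vector on which the zero mode of each $J_i$ acts
by $n_i/\sqrt{pp'}-\alpha i$ generates a $\widetilde W$-module whose
irreducible quotient is $M_\sigma$ tensored with a Fock space. For
$\sigma=A_1o$, this is the vector $e$ with charges $(\beta,0,\ldots,0)$.

Let $U'_a$ be the coefficients of
$(\alpha\partial+J_2)\cdots(\alpha\partial+J_N)$, so that
$U_a=U'_a+J_1U'_{a-1}+\alpha\partial U'_{a-1}$. Put $e_a=(U'_a)_{(-1)}e$.
Since $e$ is a vacuum vector for $J_2,\ldots,J_N$, and
$\alpha+\beta=\beta^{-1}$, we find
$$
(U_a)_{(k)}e=\delta_{k,0}\,\beta\,e_{a-1}\quad(k\ge0),\qquad
(U_a)_{(-1)}e=e_a+\beta^{-1}L_{-1}e_{a-1}.
$$
The second equation shows that $e_{a-1}$ is a combination of the vectors
$L_{-1}^{a-1-l}(U_l)_{(-1)}e$ with $0\le l<a$.

Tensor the intertwining operator for the step $A_i$ with a Heisenberg vertex
operator. This gives a non-zero intertwining operator $\Y$ for $\widetilde W$.
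By the equations above, the commutator of a mode of $U_a$ with $\Y(e,z)$ is a
power of $z$ times a combination of derivatives of the products
${:}U_l(z)\Y(e,z){:}$ with $l<a$.

Give each mode of $U_a$ the order $a$. By conformal weight, the commutator of
modes of $U_a$ and $U_b$ is a sum of products of modes, of total order less
than $a+b$. Consider a matrix element, between the highest weight vectors, of
a product of modes and one factor $\Y(e,z)$. Modulo finitely many such matrix
elements of lower total order, any one of the modes can be moved to either end
of the product. At one of the ends, it acts by a scalar. By induction on the
total order, if $\phi_i[0]\ket\sigma=0$ then all these matrix elements vanish,
and so $\Y(e,z)=0$. Since $e$ generates its module, $\Y=0$, a contradiction.

For $\psi$, use the formal adjoint
$(-\alpha\partial+J_N)\cdots(-\alpha\partial+J_1)$ of (\ref{MiuraEq}), whose
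coefficients also strongly generate $\widetilde W$. The vector $e$ now has
charges $(0,\ldots,0,\beta^{-1})$, and the same argument applies with
$(\alpha,\beta)$ replaced by $(-\alpha,\beta^{-1})$.
\end{proof}

We normalise the operators by $\phi_i[0]\ket\sigma=\ket{A_i\sigma}$ and
$\psi_j[0]\ket\sigma=\ket{B_j\sigma}$.

\subsection{Exchanging the two fields}

\begin{lemma}\label{ExchLem}
Suppose that $A_i$ and $B_j$ are allowed at $\sigma$. There is a constant
$\kappa\ne0$ such that, on $M_\sigma$,
$$
w^{\delta_{ij}}(1-z/w)^{1/N}\,\psi_j(w)\phi_i(z)
=\kappa\,z^{\delta_{ij}}(1-w/z)^{1/N}\,\phi_i(z)\psi_j(w).
$$
\end{lemma}

\begin{proof}
Since $W$ is rational and $C_2$-cofinite, products of its intertwining
operators converge, can be analytically continued, and satisfy associativity
and commutativity \cite{huang}. A matrix element of the left side between
homogeneous vectors has the form $w^Dg(z/w)$ with $D\in\Z$. Here $g(x)$ is a
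Laurent series that converges for $0<|x|<1$ and can be continued along any
path in $\C\setminus\{0,1\}$.

By (\ref{FusionEq}), $M_{B_No}\boxtimes M_{A_1o}$ is the irreducible module
$M_{A_1B_No}$. By (\ref{hhEq}), its conformal weight is
$h_{A_1o}+h_{B_No}-1/N$. Associativity therefore shows that, near $w=z$, the
product of the two fields is $(w-z)^{-1/N}$ times a holomorphic function. So
$g$ is holomorphic at $x=1$. As it has no monodromy around 0 or 1, it is a
holomorphic function on $\C\setminus\{0\}$.

By commutativity, the continuation of the product to $|z|>|w|$ is a sum of
products in the opposite order, which do not depend on the chosen vectors. By
(\ref{FusionEq}), there is one term for each intermediate module
$M_{B_k\sigma}$. By (\ref{hhEq}), the powers of $w$ that this term contributes
to $w^Dg(z/w)$ lie in $h_{B_k\sigma}-h_{B_j\sigma}+\Z$. These classes are
distinct and $g$ is single-valued, so only $k=j$ contributes. By the
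uniqueness of the intertwining operators, and (\ref{hhEq}) again, that term is
the matrix element of the right side, for some constant $\kappa$. A
holomorphic function on $\C\setminus\{0\}$ has only one Laurent expansion, so
the identity holds coefficient by coefficient. The left side is non-zero by
Lemma \ref{TopLem}, and hence $\kappa\ne0$.
\end{proof}

\subsection{Commuting modes}

Let $\F=\C[\xi_1,\xi_2,\ldots,\eta_1,\eta_2,\ldots]$, where $\xi_k$ and
$\eta_k$ have degree $k$. On $M_\sigma\otimes\F$, define
\begin{align*}
X_i(z)&=\phi_i(z)\otimes
\exp\Bigl(\sum_{k\ge1}\frac{\xi_kz^k}{k}\Bigr)
\exp\Bigl(-\frac1N\sum_{k\ge1}z^{-k}\frac{\partial}{\partial\eta_k}\Bigr),\\
Y_j(w)&=\psi_j(w)\otimes
\exp\Bigl(\sum_{k\ge1}\frac{\eta_kw^k}{k}\Bigr)
\exp\Bigl(-\frac1N\sum_{k\ge1}w^{-k}\frac{\partial}{\partial\xi_k}\Bigr).
\end{align*}
The coefficients $X_i[d]$ and $Y_j[d]$ of these series raise the total degree
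by $d$. We relabel them by positions. On $M_\sigma\otimes\F$, set
$$
\mathsf X_a=X_i[d]\quad\text{if }a=n_i+pd,\qquad\qquad
\mathsf Y_b=Y_j[d]\quad\text{if }b=n_j+p'd.
$$
The particle is determined by $a$ modulo $p$, or by $b$ modulo $p'$. Since
$n_i\equiv p'r_i$ modulo $p$, the set of $a$ for which $\mathsf X_a$ is
defined depends only on $r$. Likewise, the set of $b$ depends only on $s$.
Writing $\ket\sigma$ for $\ket\sigma\otimes1$, we have
\begin{equation}\label{TopEq}
\mathsf X_{n_i}\ket\sigma=\ket{A_i\sigma},\qquad
\mathsf Y_{n_j}\ket\sigma=\ket{B_j\sigma},\qquad
\mathsf Y_{n_j-kp'}\ket\sigma=0\quad(k\ge1).
\end{equation}

\begin{lemma}\label{CommLem}
Whenever $\mathsf X_a$ and $\mathsf Y_b$ are both defined on
$M_\sigma\otimes\F$, the product $\mathsf Y_b\mathsf X_a$ is a non-zero
multiple of $\mathsf X_a\mathsf Y_b$ there.
\end{lemma}

\begin{proof}
Normal ordering the exponentials in $Y_j(w)X_i(z)$ produces the factor
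$(1-z/w)^{1/N}$, and in $X_i(z)Y_j(w)$ it produces $(1-w/z)^{1/N}$. So Lemma
\ref{ExchLem} gives
$w^{\delta_{ij}}Y_j(w)X_i(z)=\kappa z^{\delta_{ij}}X_i(z)Y_j(w)$, that is,
$$
Y_j[d'-\delta_{ij}]\,X_i[d]=\kappa\,X_i[d-\delta_{ij}]\,Y_j[d'].
$$
The step $A_i$ adds $p'\delta_{ij}$ to $n_j$, and $B_j$ adds $p\delta_{ij}$ to
$n_i$. Hence both sides carry the labels $a=n_i+pd$ and $b=n_j+p'd'$.
\end{proof}

\section{$W_N$ bases}\label{BasisSec}

\subsection{Ordering words}

Let $\sigma$ be settled. By Lemma \ref{RoundLem}, the states $T^k\sigma$, for
$k\in\Z$, lie in one doubly infinite sequence of states joined by $A$-moves.
We call this sequence the \emph{orbit} $O$ of $\sigma$.

A state of $O$ \emph{offers} the integer $b$ if its $B$-move has starting
position $b$. Each cluster moves once in each round, and advances by $p'$ when
it does. So each $b$ for which $\mathsf Y_b$ is defined on $M_\sigma\otimes\F$
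is offered by exactly one state of $O$. Write $b'<_Ob$ if $b'$ is offered
earlier than $b$. This total order is unchanged when $p'$ is added to both
integers, and $b<_Ob+p'$.

Suppose that $\tau\in O$ offers $b$, and that $b'<_Ob$. The particle that was
at $b'$ has then moved on by the time $\tau$ is reached. By (\ref{TopEq}),
\begin{equation}\label{KillEq}
\mathsf Y_{b'}\ket\tau=0.
\end{equation}

A \emph{word} of length $L$ is a sequence $\mathbf b=(b_1,\ldots,b_L)$ such
that $\mathsf Y_{\mathbf b}=\mathsf Y_{b_L}\cdots\mathsf Y_{b_1}$ is defined
on $M_{\sigma^0}\otimes\F$. Taken modulo $p'$, a word is the same thing as a
path of length $L$ from $s^0$. A word determines orbits $O_1,\ldots,O_L$. The
first is the orbit of $\sigma^0$, and $O_{l+1}$ is the orbit reached by making
the $B$-move from the state of $O_l$ that offers $b_l$. These orbits depend
only on $\mathbf b$ modulo $p'$.

Let $\mathbf b'$ and $\mathbf b$ first differ in the $l$th letter. They have
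the same orbit $O_l$, and we write $\mathbf b'\prec\mathbf b$ if
$b'_l<_{O_l}b_l$. This is a total order on the words of length $L$, with the
following properties for $\mu\in\Z^L$:
\begin{itemize}
\item[(O1)] if $\mathbf b'\prec\mathbf b$, then
$\mathbf b'+p'\mu\prec\mathbf b+p'\mu$;
\item[(O2)] if the first non-zero entry of $\mu$ is positive, then
$\mathbf b\prec\mathbf b+p'\mu$.
\end{itemize}

\subsection{Least words}

Fix $r$. Let $\Lambda=\C[\xi_1,\xi_2,\ldots]$ and
$V=M_{(r,s^0)}\otimes\Lambda$. For $u\in V$, define the formal series
$$
f_L(u)=\sum_{\mathbf b}\langle\mathsf Y_{\mathbf b}u\rangle\,
w_1^{b_1}\cdots w_L^{b_L},
$$
where the sum is over the words of length $L$, and $\langle\,\cdot\,\rangle$
is the coefficient of the highest weight vector. Identify $\Lambda$ with the
ring of symmetric functions, by taking $-N\xi_k$ to be the $k$th power sum.
Since $Y_j(w)\xi_k=(\xi_k-w^{-k}/N)Y_j(w)$, we have
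\begin{equation}\label{MultEq}
f_L(gu)=g(w_1^{-p'},\ldots,w_L^{-p'})\,f_L(u)\qquad(g\in\Lambda).
\end{equation}

Let $\gamma\in\R_r$. Translate it by the power $T^k$ that makes the first
component of its state end exactly at $r$. In the translated history, let
$a_1,\ldots,a_m$ be the starting positions of the $A$-steps, and let
$\mathbf b(\gamma)$ be the word formed by the starting positions of the first
$L$ $B$-steps. Put
$$
u(\gamma)=\mathsf X_{a_m}\cdots\mathsf X_{a_1}\ket{T^k\sigma^0}.
$$
No $B$-steps are made in this product, so its $l$th factor from the right is
$X_{i_l}[d_l]$, with $i_l$ and $d_l$ as in Definition \ref{MonoDef}. Thus
$u(\gamma)$ is an element of $V$ of degree $\wt(\gamma)$, and it becomes
$v(\gamma)$ when all the variables $\xi_1,\xi_2,\ldots$ are set to zero.

\begin{lemma}\label{LeastLem}
Suppose that $\gamma\in\R_r$ has no $A$-move after its $L$th $B$-move. Then
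$\mathbf b(\gamma)$ is the least word that occurs in $f_L(u(\gamma))$.
\end{lemma}

\begin{proof}
By Lemma \ref{CommLem}, we may shuffle the factors $\mathsf Y$ of
$\mathsf Y_{\mathbf b}u(\gamma)$ among the factors $\mathsf X$, keeping the
order within each family. This changes the vector by a non-zero scalar.

For $\mathbf b=\mathbf b(\gamma)$, put the factors in the order in which the
steps occur in $\gamma$. By (\ref{TopEq}), each factor then takes a highest
weight vector to a highest weight vector. So $\mathbf b(\gamma)$ occurs.

Now let $\mathbf b\prec\mathbf b(\gamma)$, with the first difference in the
$l$th letter. Follow the order of $\gamma$ until just before its $l$th
$B$-move. This gives $\ket\tau$, where $\tau\in O_l$ offers the $l$th letter
of $\mathbf b(\gamma)$. Apply $\mathsf Y_{b_l}$ next. The result is zero by
(\ref{KillEq}).
\end{proof}

\subsection{The basis theorem}

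\begin{theorem}\label{MainThm}
Let $N\ge2$, let $p,p'$ be coprime with $N<p<p'$, and let $M_{(r,s^0)}$ be any
irreducible module of the $W_N$ minimal model $(p,p')$. Choose $r^0$ such that
$\sigma^0=(r^0,s^0)$ is settled. Then the monomials
$$
v(\gamma)=\phi_{i_m}[d_m]\cdots\phi_{i_1}[d_1]\,\ket{\sigma^0},
\qquad\gamma\in\R_r,
$$
form a basis of $M_{(r,s^0)}$.

Equivalently, for each $L$, the vectors $v(P)$ attached to the RSOS paths $P$
of length $L$ from $s^0$ are linearly independent in
$\bigoplus_rM_{(r,s^0)}$, where $r$ is taken modulo $\Z\one$. These sets of
vectors increase with $L$, and their union is a basis.
\end{theorem}

\begin{proof}
A suitable $r^0$ exists by Lemma \ref{SettledLem}. For a partition $\nu$, let
$\mathsf m_\nu\in\Lambda$ be the monomial symmetric function. We first show
that the vectors $\mathsf m_\nu u(\gamma)$, for $\gamma\in\R_r$ and all $\nu$,
are linearly independent.

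Take finitely many of them. Choose $L$ so large that each $\nu$ has at most
$L$ parts, and Lemma \ref{LeastLem} applies to each $\gamma$. By
(\ref{MultEq}), every word in $f_L(\mathsf m_\nu u(\gamma))$ has the form
$\mathbf b-p'\mu$, where $\mathbf b\succeq\mathbf b(\gamma)$ and $\mu$ is a
rearrangement of $(\nu_1,\ldots,\nu_L)$. By (O1) and (O2),
$$
\mathbf b-p'\mu\;\succeq\;\mathbf b(\gamma)-p'\mu
\;\succeq\;\mathbf b(\gamma)-p'\nu,
$$
with equality throughout only if $\mathbf b=\mathbf b(\gamma)$ and $\mu=\nu$.
So the least word in $f_L(\mathsf m_\nu u(\gamma))$ is
$\mathbf b(\gamma)-p'\nu$. Modulo $p'$, this word gives the path formed by the
first $L$ $B$-steps of $\gamma$. By Lemma \ref{PathLem}, it therefore
determines $\gamma$, and then also $\nu$. The least words are thus distinct,
and the vectors are independent.

By (\ref{CharEq}), the part of $V$ of degree $d$ has dimension equal to the
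number of Burge tuples of size $d$. By Lemma \ref{CountLem}, at least this
many of the vectors $\mathsf m_\nu u(\gamma)$ have degree $d$. So these
vectors form a basis of $V$. In other words, $V$ is a free $\Lambda$-module
with basis $\{u(\gamma)\}$. On setting $\xi_1,\xi_2,\ldots$ to zero, we find
that $\{v(\gamma)\}$ is a basis of $M_{(r,s^0)}$. The second formulation
follows from Lemma \ref{PathLem}.
\end{proof}

\begin{corollary}
$\chi_{(r,s^0)}(q)=\sum_{\gamma\in\R_r}q^{\wt(\gamma)}$.
\end{corollary}

The basis also respects the filtration by the number of modes of $\phi$.

\begin{theorem}\label{FiltThm}
The span of all products of at most $m$ modes of $\phi$, applied to
$\ket{\sigma^0}$, has as a basis the vectors $v(\gamma)$ for which $\gamma$ is
reduced and has at most $m$ $A$-steps.
\end{theorem}

\begin{proof}
Let $v$ be a product of exactly $m$ modes applied to $\ket{\sigma^0}$, and let
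its steps lead from $r^0$ to $r$. Let $u\in V$ be the same product, with each
$\phi_i[d]$ replaced by $X_i[d]$. Let $\sigma^0$ offer $b^0$. By Lemma
\ref{CommLem} and (\ref{KillEq}), every word in $f_L(u)$ has first letter
$b_1\ge_{O_1}b^0$.

Expand $u$ in the basis $\{\mathsf m_\nu u(\gamma)\}$, and take $L$ large. The
least word of $f_L(u)$ is the least of the distinct words
$\mathbf b(\gamma)-p'\nu$ that belong to the terms of this expansion. So all
of these have first letter $\ge_{O_1}b^0$, and the same then holds for the
words $\mathbf b(\gamma)$.

Each such $\gamma$, once translated, starts at some $T^k\sigma^0$. Being
reduced, it makes its first $B$-move before it reaches $T^{k+1}\sigma^0$.
Hence $k\ge0$, and the number of its $A$-steps is $m-Nk\le m$. Setting
$\xi_1,\xi_2,\ldots$ to zero expresses $v$ in terms of the stated vectors.
They are independent by Theorem \ref{MainThm}.
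\end{proof}

\section{Unitary and ABF bases}\label{ABFSec}

When $p'=p+1$, the monomial can be read directly from the path. Say that a
state has \emph{type} $c$ if $r_i+s_i$ is constant for $c-N<i\le c$. Given
$s$, there is a state of type $c$ whenever $c$ is the last member of a
cluster. In such a state, the differences of $r$ and of $-s$ agree in the
stated range, and $n_i+s_i$ is constant there. So the state is settled, and
the cluster of the leader ends at $c$. Since $r_{i+N}+s_{i+N}=r_i+s_i+1$, a
move that has $l$ steps leads to a state of type $c-l$.

Take $\sigma^0$ to be a state of this kind. The rule of Lemma \ref{PathLem}
then becomes the following. Between consecutive steps $B_c$ and $B_{c'}$ of a
path, where $c-N\le c'<c$, each particle $i$ with $c'<i<c$ makes one $A$-step.
The clusters move in decreasing order of $i$, and the members of each cluster
move in increasing order.

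For $N=2$, these are the ABF paths, with $B_2$ a NE segment and $B_1$ a SE
segment. A vertex at which the path turns contributes no factor. A vertex
between two NE segments contributes $\phi_1[x]$, where $x$ is the number of SE
segments to its left. A vertex between two SE segments contributes
$\phi_2[y]$, where $y$ is the number of NE segments to its left. Depending on
the type of $\sigma^0$, the initial point may contribute a factor with $d=0$.

The numbers $x$ and $y$ are exactly the vertex weights of
\cite[Appendix B.3]{fw}. Consider the paths of length $L+1$ that start at
height $a$ and end with heights $b,c$. By Theorem \ref{MainThm}, they label
linearly independent vectors in the Virasoro module with Kac labels
$(\min(b,c),a)$, and the span of these vectors has Melzer's polynomial
$\chi^{p'-1,p'}_{a,b,c}(L)$ as its graded dimension. The number of factors in
$v(P)$ is the statistic $m^{(e,f)}$ of \cite{fw}, where the choice of $e$ is
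the choice of the type of $\sigma^0$. This statistic is the summation variable
$m_1$ in Melzer's constant-sign expressions. By Theorem \ref{FiltThm}, it is
the degree in the filtration by modes of
$\phi_{2,1}$\footnote{These Virasoro models lie in the range $p'<2p$, for
which monomial bases were first obtained in \cite{fjmmt1}.}.

For non-unitary models, the weight of a path is given by Definition
\ref{MonoDef} and Lemma \ref{PathLem}. We do not claim that it agrees, path by
path, with the weights of \cite{fb,nak}.

\appendix

\section{Difference conditions for $N=2$}\label{VirApp}

Let $N=2$ and $\sigma^0=o$. For a monomial
$\phi_{i_m}[d_m]\cdots\phi_{i_1}[d_1]\ket o$, put $a_l=n_{i_l}+pd_l$, where
$n_{i_l}$ is taken in the state on which the $l$th factor acts. If that factor
raises $L_0$ by $\epsilon_l$, then (\ref{hEq}) gives
$\epsilon_{l+1}-\epsilon_l=(a_{l+1}-a_l)/p-p'/(2p)$. In these terms, the
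monomial is admissible in the sense of \cite[Section 2.3]{fjmmt2} if
$d_1\ge0$ and
\begin{itemize}
\item $a_{l+1}-a_l\ge p'$, when $i_{l+1}=i_l$;
\item $a_{l+1}-a_l>p$, when $i_{l+1}\ne i_l$ and both particles are free
before the $l$th step;
\item $a_{l+1}-a_l\ge3p-p'$, when $i_{l+1}\ne i_l$ and only $i_l$ is free
before the $l$th step;
\item $a_{l+2}-a_l\ge p+p'$, when $i_l=i_{l+2}\ne i_{l+1}$.
\end{itemize}

The monomial of a reduced history satisfies these conditions. Indeed, the
$a_l$ are then the starting positions of the $A$-steps, and the first
condition is clear. Each $A$-move is a single step $A_i$, made when both
clusters have one member. By Lemma \ref{RoundLem}, the other particle $j$ then
becomes the leader. As the history is reduced, the next move is $B_j$. This
gives the fourth condition. It also gives the second and third, because
$n_j>n_i$ before the step $A_i$ if $j$ was free, and $n_j\ge n_i+2p-p'$ if it
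was not.

By \cite[Theorem 2.2]{fjmmt2}, the admissible monomials have the same graded
count as the module. So they are precisely the monomials of the reduced
histories, and \cite[Conjecture 2.3]{fjmmt2} is the case $N=2$, $\sigma^0=o$
of Theorem \ref{MainThm}.

\end{document}
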